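\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theo]{Problem}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\N}{\mathbb N}

\title{Which sets are growth spectra?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The growth spectrum of a group acting on a metric space is the set of exponential growth rates of its subgroups.
We classify the growth spectra of divergent actions on proper hyperbolic spaces.
When the group has growth rate one, they are exactly the analytic subsets of $[0,1]$ that contain $1$ and a neighborhood of $[0,1/2]$.
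We also find the limiting growth spectrum of a random group in the triangular model.
At density $1/3<d<1/2$ it is $[0,2-3d]\cup\{1\}$ after normalization, which gives the asymptotically sharp growth gap of these Kazhdan groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a group $G$ acting properly by isometries on a proper geodesic hyperbolic space $X$, with base point $o$.
The \emph{growth rate} $\omega_H=\omega(H,X)$ of a subgroup $H$ is the critical exponent of the Poincar\'e series
\[
\sum_{h\in H}e^{-s\,d(o,ho)}.
\]
The action is \emph{divergent} if the series of $G$ diverges at $s=\omega_G$. All cocompact actions of infinite groups are divergent.
The \emph{growth spectrum} is
\[
\Spec(G,X)=\{\omega_H : H\leq G\}\subset[0,\omega_G].
\]

This set need not be an interval.
Corlette showed that $\omega_G$ is an isolated point when $G$ is a quaternionic hyperbolic lattice \cite{Cor}.
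The same holds for hyperbolic groups with property~(T) \cite{CDS}, and among hyperbolic groups such a \emph{growth gap} is equivalent to the weaker property~(FM) \cite{SY}.
These results do not give the exact size of the gap, or say what lies below it.

Coulon, Louvaris, Wise and Yehuda raised the problem of describing $\Spec(G,X)$, and asked whether it can have several gaps, and whether the gaps are finite in number.
They proved the following.

\begin{theo}[\cite{CLWY}]\label{clwy}
Let $G$ act properly and non-elementarily on a proper geodesic hyperbolic space $X$, with $\omega_G<\infty$.
\begin{enumerate}
\item If $G$ is a finitely generated free group acting convex cocompactly, then $\Spec(G,X)=[0,\omega_G]$.
\item In general $\Spec(G,X)$ contains $[0,\omega_G/2]$. If the action is divergent, it contains $[0,\omega']$ for some $\omega'>\omega_G/2$.
\end{enumerate}
\end{theo}

\subsection{Main results}

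Our first theorem solves the problem for divergent actions.
Apart from a measurability condition, Theorem~\ref{clwy}(2) is the only restriction on a growth spectrum.
Recall that a set of reals is \emph{analytic} if it is a Borel image of a Polish space. Every Borel set is analytic.

\begin{mthm}\label{thmA}
For a subset $S\subset[0,1]$ the following are equivalent.
\begin{enumerate}
\item $S=\Spec(G,X)$ for a proper, non-elementary, divergent action on a proper geodesic hyperbolic space, with $\omega_G=1$.
\item $S$ is analytic, contains $1$, and contains $[0,\alpha]$ for some $\alpha>1/2$.
\end{enumerate}
\end{mthm}

For instance, the part of the spectrum above $0.51$ can be the single point $1$, a Cantor set, the rational numbers of $(0.51,1]$, or a set that is not Borel.
In our examples $X$ is a Cayley graph of a hyperbolic group $\Gamma$, with edge lengths bounded above and below, and $G$ is a subgroup of $\Gamma$.
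Both groups depend only on $\alpha$. The set $S$ is encoded in the edge lengths.

These actions are not cocompact, and $G$ is not finitely generated.
For cocompact actions we obtain the classification up to approximation.
Call $\omega_G^{-1}\Spec(G,X)$ the \emph{normalized spectrum}.

\begin{mthm}\label{thmB}
A closed set $S\subset[0,1]$ is a Hausdorff limit of normalized spectra of proper cocompact actions of non-elementary hyperbolic groups if and only if it contains $[0,1/2]\cup\{1\}$.
\end{mthm}

Both theorems rest on a computation of the spectrum of a generic group.
In the \emph{triangular model} of \.Zuk \cite{Zuk} at density $d$, there are $n$ generators and about $n^{3d}$ random relators of length three.
An event holds \emph{with high probability} if its probability tends to one as $n\to\infty$.
With high probability the group is hyperbolic for $d<1/2$, and has property~(T) for $d>1/3$.

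\begin{mthm}\label{thmC}
Let $0<d<1/2$, $\epsilon>0$, and $\vartheta=\min\{1,2-3d\}$.
Let $G$ be a random group in the triangular model at density $d$, with Cayley graph $X$.
With high probability,
\[
[0,\vartheta-\epsilon]\cup\{1\}\ \subset\ \omega_G^{-1}\Spec(G,X)\ \subset\ [0,\vartheta+\epsilon]\cup\{1\}.
\]
Moreover, $G$ has a free quasiconvex subgroup with growth rate at least $(\vartheta-\epsilon)\omega_G$.
\end{mthm}

Thus the gap opens at density $1/3$ and has relative size $3d-1$.
As $d$ tends to $1/2$, it approaches the largest size that Theorem~\ref{clwy} allows.

\subsection{The probabilistic part}

The growth rate of a subgroup is at most the logarithm of the norm of its Schreier graph.
For a subgroup of infinite index, \.Zuk's spectral method bounds this norm by roughly $n/\sqrt\Delta$, where $\Delta\asymp n^{3d-1}$ is the degree of the link.
That method applies to all unitary representations.
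For actions on sets we improve the bound to roughly $n/\Delta$, by counting triangles in the Schreier graph from two different corners.
The extra input is that small subsets of a random graph span few edges.
This is carried out in Section~\ref{sec:gap}.

The matching lower bound comes from a set of generators, no two of which occur in a common relator.
In Section~\ref{sec:free} we show that such a set can be chosen to generate a free quasiconvex subgroup of the right size.

\subsection{The geometric part}

Near density $1/2$ we obtain a group $A$ whose subgroups either have finite index or grow at little more than half its rate.
In Section~\ref{sec:prescribed} we place images of $A$ very far apart in a hyperbolic graph and rescale each of them.
Above the level $\alpha$, the growth rate of a subgroup is then exactly the supremum of the rates of the images it virtually contains.
We index the images by a tree, and arrange that any two that are not on a common branch generate a subgroup of full growth.
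The remaining growth rates are suprema along branches, and every analytic set can be described in this way.

\subsection{Open problems}

Two cases of the classification remain open.

\begin{prob}
Which sets are exactly the spectra of cocompact actions?
\end{prob}

\begin{prob}
Can the normalized spectrum of a non-elementary convergent action fail to contain a neighborhood of $[0,1/2]$?
\end{prob}

\begin{rema}
Several ingredients are borrowed.
The treatment of small and large subsets of a random graph is in the spirit of Kahn and Szemer\'edi \cite{FKS}, and the passage from sets to functions is as in Bilu and Linial \cite{BL}.
The diagram counts follow Gromov and Ollivier \cite{Oll}.
In Gromov's model, Ollivier computed the growth and cogrowth of the group itself \cite{OllC,OllG}, and Tsai determined when a set of generators is free \cite{Tsai}.
We use the Rips construction \cite{Rips} in the form developed by Ollivier--Wise \cite{OW} and Belegradek--Osin \cite{BO}.
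Growth rates that are carried at infinity, and divergence at a critical parameter, appear for cusped manifolds in \cite{DOP,Pei}.
\end{rema}

\section{The growth gap of a random group}\label{sec:gap}

\subsection{Probabilistic setting}

Let $\mathcal S$ be the set of $m=2n$ letters formed by $n$ generators and their inverses.
Choose $N$ cyclically reduced words of length three, uniformly and independently, where $N/n^{3d}$ stays between two positive constants.
Let $G$ be the group with these relators.
In Sections~\ref{sec:gap} and~\ref{sec:free}, the letter $C$ stands for constants that do not depend on $n$.
We use the following standard fact.

\begin{theo}[\cite{Zuk,Oll}; see also \cite{AFL}]\label{hyp}
Let $0<d<1/2$.
With high probability, $G$ is non-elementary, torsion-free and hyperbolic, and every word of length $k$ that is trivial in $G$ bounds a van Kampen diagram with at most $Ck$ faces.
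In particular the Cayley graph is $\delta$-hyperbolic, with $\delta$ independent of $n$.
\end{theo}

For the rest of this section $1/3<d<1/2$.
Let $\mathcal R$ be the list of the $6N$ cyclic permutations of the relators and their inverses.
The \emph{link} is the symmetric matrix $L$ whose entry $L(a,b)$, for $a,b\in\mathcal S$, counts the words of $\mathcal R$ that begin with $a^{-1}b$.
The row sum $\deg a$ is the number of occurrences of $a^{\pm1}$ in the relators.
Its average is $\Delta=6N/m\asymp n^{3d-1}$.
We write $L(U,V)$ for the sum of the entries over $U\times V$.

\begin{lemm}\label{link}
With high probability the following hold, with $K=C\ln n$.
\begin{enumerate}
\item All degrees lie in $[\Delta/2,2\Delta]$.
\item All eigenvalues but one of the random walk on $L$ have modulus at most $\mu=\sqrt{K/\Delta}$.
\item For all $U,V\subset\mathcal S$,
\[
\frac{\Delta}{2m}|U||V|-K(|U|+|V|)\leq L(U,V)\leq\frac{2\Delta}{m}|U||V|+K(|U|+|V|).
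\]
\end{enumerate}
\end{lemm}

\begin{proof}
The matrix $L$ is a sum of $N$ independent non-negative symmetric matrices, each with total sum $6$.
Its expectation vanishes on the diagonal, and equals $(1+O(1/m))\Delta/m$ elsewhere.
It therefore differs from the constant matrix $L_0=(\Delta/m)$ by a matrix whose absolute row sums are $o(1)$.

Item (1) is Chernoff's inequality.
The same inequality shows that (3) fails for a given pair with probability at most $m^{-2(|U|+|V|)}$, if the constant in $K$ is large.
A union bound gives (3).
The matrix Bernstein inequality \cite{Tro} gives $\|L-L_0\|\leq C\sqrt{\Delta\ln n}$, because the summands have norm at most $6$ and total variance $O(\Delta)$.
Since $L_0$ has rank one, (2) follows from this and (1).
\end{proof}

\subsection{Counting triangles}

Let $G$ act on the right on a set $E$.
The \emph{norm} of $E$ is the norm of the adjacency operator $M=\sum_{a\in\mathcal S}a$ on $\ell^2(E)$.

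\begin{prop}\label{gap}
With high probability, $G$ has property~{\rm(T)}, and every infinite transitive $G$-set has norm at most $Cn^{2-3d}(\ln n)^4$.
\end{prop}

\begin{proof}
Assume the conclusions of Lemma~\ref{link}.
Let $E$ be an infinite transitive $G$-set, with norm $\lambda$.

\medskip\noindent{\bfseries The spectral bound.}
We first recall \.Zuk's argument.
Put $\nu(a)=\deg a/(m\Delta)$, and let $T=\sum\nu(a)a$ act in a unitary representation.
For a vector $\xi$, the function $\phi(a)=a\xi-T\xi$ has $\nu$-mean zero and squared norm $\|\xi\|^2-\|T\xi\|^2$.
Each word $a^{-1}bc$ of $\mathcal R$ gives $a^{-1}b=c^{-1}$, so
\[
\frac1{m\Delta}\sum_{a,b}L(a,b)\langle\phi(a),\phi(b)\rangle=\langle T\xi,\xi\rangle-\|T\xi\|^2.
\]
Hence $T-T^2\leq\mu(1-T^2)$, and every spectral value of $T$ other than $1$ is at most $2\mu$.
This proves property~(T).
The space $\ell^2(E)$ has no non-zero invariant vector, and $0\leq M\leq2mT$ entrywise.
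Therefore
\begin{equation}\label{eq:zuk}
\lambda^2\leq16Km^2/\Delta.
\end{equation}

\medskip\noindent{\bfseries Edges inside a set.}
For $V\subset E$ and $x\in E$, let $V_x=\{a\in\mathcal S: xa\in V\}$.
Put $e(U,V)=\sum_{x\in U}|V_x|$. If $V$ is finite, then
\[
\sum_{x\in E}|V_x|=m|V|\quad\text{and}\quad\sum_{x\in E}|V_x|^2\leq\lambda^2|V|.
\]
Let $\tau(U,V,W)$ be the number of pairs $(x,abc)\in E\times\mathcal R$ with $x\in U$, $xa\in V$ and $xab\in W$.
It is symmetric in its three arguments, and
\[
\tau(U,V,W)=\sum_{x\in U}L(V_x,W_x).
\]
Lemma~\ref{link} gives, for finite $V$,
\[
\frac\Delta2\,e(V,V)\leq\tau(E,V,V)\leq\frac{2\Delta}m\lambda^2|V|+2Km|V|.
\]
By \eqref{eq:zuk},
\begin{equation}\label{eq:density}
e(V,V)\leq D|V|,\quad\text{where}\quad D=68Km/\Delta.
\end{equation}

\medskip\noindent{\bfseries Edges between two sets.}
Let $U,V$ be finite, with $0<|U|\leq|V|$.
Write $e=e(U,V)$ and $\rho=\sqrt{|U|/|V|}$.
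Applied to $U\cup V$, inequality \eqref{eq:density} gives $e\leq2D|V|$.
Thus
\begin{equation}\label{eq:balanced}
\frac e{\sqrt{|U||V|}}\leq\frac{2D}\rho.
\end{equation}
For small $\rho$ we estimate $\tau(U,V,V)$ in two ways.
Counting from the corner in $U$ and using Cauchy--Schwarz,
\[
\tau(U,V,V)\geq\frac\Delta{2m}\sum_{x\in U}|V_x|^2-2Ke\geq\frac\Delta{2m}\cdot\frac{e^2}{|U|}-4KD|V|.
\]
Counting from a corner in $V$,
\begin{align*}
\tau(U,V,V)&\leq\frac{2\Delta}m\sum_{x\in V}|U_x||V_x|+K\bigl(e+e(V,V)\bigr)\\
&\leq\frac{2\Delta}m\lambda^2\sqrt{|U||V|}+3KD|V|.
\end{align*}
Comparing the two estimates yields
\begin{equation}\label{eq:unbalanced}
\frac{e^2}{|U||V|}\leq4\rho\lambda^2+D^2.
\end{equation}
Let $\eta\in(0,1)$.
Use \eqref{eq:unbalanced} if $\rho\leq\eta^2$, and \eqref{eq:balanced} otherwise.
For all finite $U$ and $V$ we obtain
\[
e(U,V)\leq\lambda_0\sqrt{|U||V|},\quad\text{where}\quad\lambda_0=2\eta\lambda+2D/\eta^2.
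\]

\medskip\noindent{\bfseries Conclusion.}
Let $f\geq0$ be finitely supported on $E$, and put $U_i=\{2^i\leq f<2^{i+1}\}$.
The edges along which $f$ changes by a factor at least $m$ contribute at most $2\|f\|^2$ to $\langle Mf,f\rangle$.
The other edges contribute at most
\[
\sum_{|i-j|\leq1+\log_2m}2^{i+j+2}\lambda_0\sqrt{|U_i||U_j|}\leq C_1\lambda_0\ln m\,\|f\|^2,
\]
where $C_1$ is an absolute constant.
Hence $\lambda\leq C_1\lambda_0\ln m+2$.
Taking $\eta=1/(4C_1\ln m)$ gives $\lambda\leq CD(\ln m)^3$, which is the required bound.
\end{proof}

\subsection{Growth rates and norms}

Growth rates are measured here in the word metric.
If $H\backslash G$ has norm $\lambda$, there are at most $\lambda^k$ words of length $k$ that represent elements of $H$. So
\begin{equation}\label{eq:upper}
\omega_H\leq\ln\lambda.
\end{equation}
If a group on $m$ letters has norm at most $\lambda$ when acting on itself, Cauchy--Schwarz gives $m^k\leq\lambda^k|B(k)|^{1/2}$, where $B(k)$ is the ball of radius $k$.
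Its growth rate therefore satisfies
\begin{equation}\label{eq:lower}
\omega\geq2\ln(m/\lambda).
\end{equation}

The next statement is all that Section~\ref{sec:prescribed} needs from random groups.

\begin{coro}\label{pair}
Let $\beta>1/2$.
There are a non-elementary torsion-free hyperbolic group $A$ with property~{\rm(T)}, a finite generating set, a proper infinite hyperbolic quotient $\bar A$, and a number $\lambda$ such that
\begin{enumerate}
\item every infinite transitive $A$-set has norm at most $\lambda$;
\item $\ln\lambda<\beta\,\omega_{\bar A}\leq\beta\,\omega_A$.
\end{enumerate}
\end{coro}

\begin{proof}
Choose $d\in(1/3,1/2)$ with $2-3d<2\beta(3d-1)$.
Let $A$ be a random group at density $d$, and obtain $\bar A$ by adding one more random relator.
Theorem~\ref{hyp} applies to both.
Take for $\lambda$ the bound in Proposition~\ref{gap}.
At most $\lambda^3=o(m^3)$ words of length three are trivial in $A$, so the quotient is proper with high probability.
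As $\bar A$ is an infinite transitive $A$-set, \eqref{eq:lower} gives $\omega_{\bar A}\geq(2(3d-1)-o(1))\ln n$.
This proves (2) for large $n$.
\end{proof}

\section{Free subgroups of a random group}\label{sec:free}

We now allow any density $0<d<1/2$, and complete the proof of Theorem~\ref{thmC}.
Fix $0<\gamma<\vartheta$, and let $\Sigma_0$ consist of the first $\lfloor n^\gamma\rfloor$ generators.
Give \emph{weight} $\gamma$ to these generators and weight $1$ to the others.

\medskip\noindent{\bfseries Diagrams.}
Fix an integer $k$.
The probability that $i\leq k$ given distinct words are all relators is $O(n^{(3d-3)i})$.
A first moment estimate shows that, with high probability,
\begin{equation}\label{eq:sparse}
\text{any $i\leq k$ distinct relators involve generators of total weight at least $(3-3d)i$.}
\end{equation}

Consider a reduced van Kampen diagram with $F\leq k$ faces.
Let $b$ be the number of edges that have a face on exactly one side, and suppose that $b_0$ of these are labelled in $\Sigma_0$.
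There are $(3F+b)/2$ edges lying on faces.
Let $\mathcal R_j$ be the set of relators that are carried by at least $j$ faces, so that $\sum_{j\geq1}|\mathcal R_j|=F$.
In a reduced diagram, two faces with the same relator cannot share an edge in the same position.
A generator that occurs in $\mathcal R_j$ therefore labels at least $j$ edges lying on faces.
Summing \eqref{eq:sparse} over the sets $\mathcal R_j$, we find that $(3-3d)F$ is at most the total weight of these edges.
Consequently
\begin{equation}\label{eq:iso}
(3-6d)F\leq b-2(1-\gamma)b_0.
\end{equation}

\begin{prop}\label{free}
With high probability, some subset $\Sigma\subset\Sigma_0$ of size at least $n^\gamma/2$ freely generates a quasiconvex subgroup of $G$.
\end{prop}

\begin{proof}
The expected number of relators with at least two letters in $\Sigma_0^{\pm1}$ is $O(n^{3d-2+2\gamma})=o(n^\gamma)$.
Remove from $\Sigma_0$ the generators that occur in these relators, and call the remaining set $\Sigma$.
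Every relator has at most one letter in $\Sigma^{\pm1}$.

Fix $R$. Let $u$ be a non-empty reduced word in $\Sigma^{\pm1}$ of length at most $R$, and let $v$ be a geodesic word for the same element.
By Theorem~\ref{hyp}, the word $uv^{-1}$ bounds a reduced diagram with at most $2CR$ faces, so we may apply \eqref{eq:iso}.
Write $b=b_u+b_v$ according to the two parts of the boundary.
We have $b_0\geq b_u$, and $F\geq b_u$ by the choice of $\Sigma$. Hence
\[
b_v\geq2(2-3d-\gamma)\,b_u.
\]
If $v$ were empty, then $b=0$ and the diagram would be a tree, which is impossible since $u$ is reduced.
So no such word $u$ is trivial in $G$.

An edge that lies on no face is crossed twice by the boundary path.
The two crossings cannot both belong to $u$, as $u$ has no non-empty trivial subword.
It follows that
\[
|v|\geq\min\{1,2(2-3d-\gamma)\}\,|u|.
\]
Reduced words in $\Sigma^{\pm1}$ are thus $R$-local quasi-geodesics, with constants that depend on neither $R$ nor $n$.
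Since $\delta$ is independent of $n$, a fixed large $R$ makes them uniform global quasi-geodesics.
\end{proof}

\begin{lemm}\label{growth}
For every $\epsilon>0$, with high probability $(1-\epsilon)\ln n\leq\omega_G\leq\ln(2n)$.
\end{lemm}

\begin{proof}
The upper bound is clear. Fix $R$. We first count the trivial words of length $2R$.
Each bounds a reduced diagram with boundedly many faces.
There are boundedly many \emph{types} of such diagrams, where a type records the planar complex, the faces that carry the same relator, and the edges that carry the same generator, with their positions and orientations.
We may discard the types that violate \eqref{eq:sparse} with all weights equal to one.

For a remaining type, let $g_j$ be the number of generators in $\mathcal R_j$.
The numbers $g_j-(3-3d)|\mathcal R_j|$ are non-negative, and their sum is at most
\[
(3F+b)/2-(3-3d)F\leq b/2.
\]
In particular $g_1-(3-3d)|\mathcal R_1|\leq b/2$.
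There are $R-b/2$ edges on no face, so the expected number of diagrams of this type is $O(n^R)$.
With high probability there are therefore at most $n^{R+1}$ trivial words of length $2R$.
In other words, the element $f=M^R$ of the group ring has $\|f\|_2^2\leq n^{R+1}$.

Next we use the rapid decay inequality \cite{dlH}, whose proof we recall in order to control the constant.
For each $x\in G$ fix a geodesic from $x$ to $1$, with vertices $x=x_0,x_1,\dots$.
There is $\delta'$, depending only on $\delta$, with the following property.
If $d(x,y)\leq R$, then for some $i,j\leq R$ the point $x_i$ is $\delta'$-close both to $y_j$ and to the $i$-th vertex of any geodesic from $x$ to $y$.
Split the matrix $f(x^{-1}y)$ according to $i$, $j$ and $x_i^{-1}y_j$.
Each part is a direct sum of blocks indexed by $x_i$.
In one block, a given value of $x^{-1}y$ occurs at most $|B(\delta')|$ times.
Bounding each block by its Hilbert--Schmidt norm gives, on $\ell^2(G)$,
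\[
\|M\|^R\leq(R+1)^2|B(\delta')|^{3/2}\|f\|_2.
\]
Thus $\|M\|\leq n^{1/2+C/R}$ for large $n$, with $C$ independent of $R$.
Take $R$ large and apply \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The subgroup of Proposition~\ref{free} has growth rate at least $(\gamma-o(1))\ln n$, and $\gamma$ may be arbitrarily close to $\vartheta$.
Theorem~\ref{clwy}(1) and Lemma~\ref{growth} give the first inclusion.
The second is trivial if $d\leq1/3$.
If $d>1/3$, it follows from Proposition~\ref{gap}, inequality \eqref{eq:upper} and Lemma~\ref{growth}, since subgroups of finite index have growth rate $\omega_G$.
\end{proof}

\section{Prescribed spectrum}\label{sec:prescribed}

\subsection{Cocompact actions}

We begin with Theorem~\ref{thmB}, which shows the mechanism in a simple case.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The condition is necessary by Theorem~\ref{clwy}.
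Conversely, fix $\epsilon>0$ and an $\epsilon$-dense subset $\{s_1,\dots,s_k\}$ of $S\cap[1/2,1]$ that contains $1$.
Let $A$ and $\lambda$ be given by Corollary~\ref{pair} for $\beta=1/2+\epsilon$.
Take a star with $k$ edges of length $\ell$.
At its $i$-th leaf attach a presentation complex of $A$ with edges of length $\theta_i=\omega_A/s_i$.
The fundamental group $G=A*\dots*A$ is hyperbolic, and acts freely and cocompactly on the $1$-skeleton $X$ of the universal cover.
Its $i$-th factor has growth rate $s_i$.
So $\Spec(G,X)$ contains each $s_i$ and, by Theorem~\ref{clwy}, the interval $[0,1/2]$.

Let $H\leq G$. Let $\sigma$ be the largest $s_i$ such that $H$ contains a finite index subgroup of a conjugate of the $i$-th factor, with $\sigma=0$ if there is none.
Then $\omega_H\geq\sigma$. Put $s=\max\{\sigma,1/2\}+\epsilon$.
Let $\mathcal P$ be the operator on the vertices of $H\backslash X$ that acts as $\sum_{a\in A}e^{-s\theta_i|a|}a$ over the $i$-th leaf, and as the identity over the center.
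On a finite $A$-orbit we have $s\geq s_i+\epsilon$, so its norm is at most the Poincar\'e series of the $i$-th factor at $s_i+\epsilon$.
On an infinite orbit its norm is at most $(1-\lambda e^{-\beta\omega_A})^{-1}$.
Hence $\|\mathcal P\|$ is bounded independently of $H$ and $\ell$.

Let $\mathcal T$ be $e^{-s\ell}$ times the adjacency operator of the edges over the star.
The Poincar\'e series of $H$ at $s$ is at most a diagonal entry of $\sum_j\mathcal P(\mathcal T\mathcal P)^j$.
This converges for all $H$ once $\ell$ is large. Therefore
\[
\sigma\leq\omega_H\leq\max\{\sigma,1/2\}+\epsilon.
\]
In particular $1\leq\omega_G\leq1+\epsilon$, and the normalized spectrum is within $2\epsilon$ of $S$.
\end{proof}

Two things must change if we want exact values.
The interaction between the copies of $A$ must no longer add an error $\epsilon$.
Also, in an infinite free product the supremum of any family of the rates $s_i$ would occur, whereas an analytic set need not be closed under suprema.

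From now on $S$ and $\alpha$ are as in Theorem~\ref{thmA}(2).
We fix $\beta\in(1/2,\alpha)$, and take $A$, $\bar A$ and $\lambda$ from Corollary~\ref{pair}.

\subsection{Analytic sets and trees}

Let $\mathbb T$ be the set of non-empty finite sequences of natural numbers, ordered by extension.
Its elements are \emph{nodes}. A \emph{chain} is a non-empty set of pairwise comparable nodes.
Put $S_1=S\cap[\beta,1]$.

\begin{lemm}\label{tree}
There are a set $T\subset\mathbb T$ containing two incomparable nodes, and numbers $s_t\in S_1$ for $t\in T$, such that
\[
S_1=\Bigl\{\sup_{t\in\mathcal C}s_t : \mathcal C\subset T\text{ is a chain}\Bigr\}.
\]
\end{lemm}

\begin{proof}
Being non-empty and analytic, $S_1$ is the image of a continuous map $f$ defined on $\N^\N$ \cite{Kec}.
Let $S_0\subset S_1$ be a countable dense set that contains the countably many points of $S_1$ that are isolated from the left.
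Every point of $S_1$ is the limit of a non-decreasing sequence in $S_0$.

Identify $\N\times S_0$ with $\N$.
Let $T$ consist of the sequences $t=((u_1,v_1),\dots,(u_k,v_k))$ such that $v_1\leq\dots\leq v_k$ and, for each $j\leq k$, some $x\in\N^\N$ beginning with $u_1,\dots,u_j$ has $|f(x)-v_j|<1/j$.
Put $s_t=v_k$.
Every value of $u_1$ occurs, so $T$ has incomparable nodes.

The supremum over a finite chain belongs to $S_0$.
An infinite chain determines a sequence $u\in\N^\N$, and its supremum is $f(u)$ by continuity.
Conversely, given $u$, choose a non-decreasing sequence $v_j\in S_0$ with $|f(u)-v_j|<1/j$.
This gives a chain with supremum $f(u)$.
\end{proof}

\subsection{The group}

Let $I$ be the set of all nodes of $\mathbb T$ and all unordered pairs of incomparable nodes.
For a node $t$ and a pair $\pi$, put
\[
\supp t=\{t\}\cup\{\pi'\in I:\pi'\text{ is a pair containing }t\},\qquad\supp\pi=\{\pi\}.
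\]
Distinct comparable nodes have disjoint supports.
The supports of incomparable nodes $t,t'$ meet exactly in the pair $\{t,t'\}$.

For $i\in I$, let $\iota_i\colon\bar A\to\bar A^I$ be the diagonal embedding in the coordinates $\supp i$, and let $B_i$ be its image.
Let $Q$ be the group generated by all the $B_i$.
For $J\leq Q$, let $I(J)$ be the set of those $i\in I$ for which $J$ contains a finite index subgroup of a $Q$-conjugate of $B_i$.

\begin{lemm}\label{chains}
If $I(J)$ contains two incomparable nodes, then it contains their pair.
If $J$ is generated by the groups $B_t$, where $t$ runs over a chain $\mathcal C$, then $I(J)=\mathcal C$.
\end{lemm}

\begin{proof}
Conjugation preserves the set of non-trivial coordinates of an element.
Let $J_1,J_2\leq J$ have finite index in conjugates of $B_t$ and $B_{t'}$, where $\pi=\{t,t'\}$ is an incomparable pair.
Then $[J_1,J_2]\leq B_\pi$.
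The projections of $J_1$ and $J_2$ to the coordinate $\pi$ contain a common finite index subgroup of $\bar A$.
By property~(T), its derived subgroup has finite index.
So $[J_1,J_2]$ has finite index in $B_\pi$.

For a chain, $J=\bigoplus_{t\in\mathcal C}B_t$.
Every non-trivial element of $J$ has a non-trivial coordinate at some node, and all such nodes belong to $\mathcal C$.
This excludes the pairs and the other nodes from $I(J)$.
\end{proof}

\noindent{\bfseries A finitely presented overgroup.}
Let $F$ be a free group of rank two.
Form the multiple HNN extension
\[
\tilde Q=\bigl\langle\,(Q\times F)*\bar A,\ z,\ (y_i)_{i\in I}\ \bigm|\ zaz^{-1}=a,\ \ y_iay_i^{-1}=\iota_i(a)\ \ (a\in\bar A,\ i\in I)\,\bigr\rangle.
\]
It retracts onto $F$.
The coordinates of a word in the generators of $Q$ form a finite computable list of words in $\bar A$.
So $Q$ has solvable word problem, and $\tilde Q$ is a countable recursively presented group.
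By Higman's theorem \cite{Hig}, it embeds in a finitely presented group $P_0$.
We embed $\tilde Q$ in $P=P_0\times F$, using the retraction for the second coordinate.
The subgroup $F\leq\tilde Q$ is then a retract of $P$.

\medskip\noindent{\bfseries A hyperbolic cover.}
We use the following small cancellation theorem of Olshanskii \cite{Ols} and Osin \cite{Osi}; see also \cite{BO}.

\begin{theo}\label{sc}
Let $\Gamma_0$ be a torsion-free hyperbolic group, $K_0$ a non-cyclic subgroup, and $g_1,\dots,g_k\in\Gamma_0$.
There are $w_1,\dots,w_k\in K_0$ such that $\Gamma_0/\langle\!\langle g_1w_1,\dots,g_kw_k\rangle\!\rangle$ is hyperbolic.
\end{theo}

Choose a finitely generated free group $\Phi$ and an epimorphism $\Gamma_0=A*\Phi\to P$ that extends $A\to\bar A$ and sends two basis elements $f_1,f_2$ of $\Phi$ to a basis of $F$.
The kernel of $A\to\bar A$ is a non-trivial normal subgroup of $A$, so it contains a free group $K_0$ of rank two.
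Apply Theorem~\ref{sc} to a finite set of normal generators of $\ker(\Gamma_0\to P)$, together with the conjugates of a basis of $K_0$ by the generators of $\Gamma_0$ and their inverses.
All the new relators are trivial in $P$.
We obtain a hyperbolic group $\Gamma$ and an epimorphism $p\colon\Gamma\to P$.
The image of $K_0$ is normal in $\Gamma$ and equals $\ker p$.

The image $A'$ of $A$ in $\Gamma$ is therefore the full preimage $p^{-1}(\bar A)$.
The subgroup $F'=\langle f_1,f_2\rangle$ is free and is a retract of $\Gamma$, so it is undistorted.
We define
\[
G=p^{-1}(Q\times F)\quad\text{and}\quad B_i'=p^{-1}(B_i).
\]
Note that $F'\leq G$.
For $H\leq G$, let $I(H)$ be the set of those $i$ for which $H$ contains a finite index subgroup of a $G$-conjugate of $B'_i$.
If this set is non-empty, then $H\cap\ker p$ has finite index in $\ker p$.
Whenever that index is finite, $I(H)=I(p(H)\cap Q)$.
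So Lemma~\ref{chains} applies to subgroups of $G$, with $B'_t$ in place of $B_t$.

Let $\mathcal X$ be the Cayley graph of $\Gamma$ for the generators of $A$ and $\Phi$, and let $v$ be its valence.

\begin{lemm}\label{spacing}
Let $(i_\kappa,r_\kappa)$ be a countable family in $I\times\N$.
There are $x_\kappa\in\Gamma$ with $x_\kappa A'x_\kappa^{-1}=B'_{i_\kappa}$ and the following property.
For $g\in G$, the coset $gx_\kappa A'$ is at distance greater than $r_\kappa$ in $\mathcal X$ from $G$, from the cosets $g'x_{\kappa'}A'$ with $g'\in G$ and $\kappa'\neq\kappa$, and from its own other $G$-translates.
\end{lemm}

\begin{proof}
The \emph{height} of an element of $\tilde Q$ is the number of stable letters in a reduced form.
It is constant on double cosets of $\bar A$.
Choose pairwise distinct powers of two $j_\kappa$ such that the finitely many elements of $\tilde Q$ in the ball of radius $r_\kappa$ of $P$ have height less than $j_\kappa/2$.
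Let $x_\kappa$ be a lift of $y_{i_\kappa}z^{j_\kappa}$. It conjugates $A'$ to $B'_{i_\kappa}$.

Suppose that $gx_\kappa A'$ is within distance $r_\kappa$ of $g'x_{\kappa'}A'$, and put $q=p(g^{-1}g')$. Then
\[
z^{-j_\kappa}\,y_{i_\kappa}^{-1}\,q\,y_{i_{\kappa'}}\,z^{j_{\kappa'}}
\]
has height less than $j_\kappa/2$.
By Britton's lemma, its height is $|j_\kappa-j_{\kappa'}|$ if $i_\kappa=i_{\kappa'}$ and $q\in B_{i_\kappa}$, and is $j_\kappa+j_{\kappa'}+2$ otherwise.
Hence $\kappa=\kappa'$ and $g^{-1}g'\in B'_{i_\kappa}$, so the two cosets coincide.
Similarly, $z^{-j_\kappa}y_{i_\kappa}^{-1}q$ has height $j_\kappa+1$ for all $q\in Q\times F$, which bounds the distance to $G$.
\end{proof}

\subsection{The space}

The space $X$ will be $\mathcal X$ with suitable edge lengths.

\medskip\noindent{\bfseries Constants.}
By Corollary~\ref{pair} we can choose $\theta_-$ with
\[
\beta^{-1}\ln\lambda<\theta_-<\omega_{\bar A}.
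\]
Put $\theta_0=\beta^{-1}\ln3$.
Let $c\geq1$ be an upper bound for the three numbers
\begin{equation}\label{eq:c}
\frac1{1-\lambda e^{-\beta\theta_-}},\qquad\sum_{w\in F}e^{-\alpha\theta_0|w|},\qquad\Bigl\|\sum_{w\in F}e^{-\beta\theta_0|w|}w\Bigr\|_{\ell^2(F)\to\ell^2(F)}.
\end{equation}
The second is finite because $\alpha\theta_0>\ln3$.
The third is finite because the sphere of radius $k$ in $F$ has operator norm $O(k3^{k/2})$.
Choose $\ell\geq\max\{\theta_-,\theta_0,2\ln v\}$ so large that
\begin{equation}\label{eq:ell}
\sum_{j\geq1}\bigl(4ve^{-\beta\ell}\bigr)^j\leq\frac1{2c}.
\end{equation}

\medskip\noindent{\bfseries A single copy.}
An \emph{$A$-edge} of $\mathcal X$ is one labelled by a generator of $A$.
For $\theta\in[\theta_-,\ell]$, let $d_\theta$ be the metric on $\mathcal X$ in which the $A$-edges inside $A'$ have length $\theta$ and all other edges have length $\ell$.
Let $w(\theta)$ be the growth rate of $A'$ for this metric.
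The function $w$ is continuous, since close parameters give metrics with bi-Lipschitz constant close to one. Moreover
\begin{equation}\label{eq:range}
w(\theta_-)\geq\omega_{\bar A}/\theta_->1\quad\text{and}\quad w(\ell)\leq(\ln v)/\ell\leq1/2.
\end{equation}

\begin{lemm}\label{single}
If $s\geq\beta$ and $\theta\in[\theta_-,\ell]$, then on every infinite transitive $A'$-set the operator
\[
\mathcal P_{\theta,s}=\sum_{a\in A'}e^{-s\,d_\theta(1,a)}a
\]
has norm at most $2c$.
\end{lemm}

\begin{proof}
A path between two points of $A'$ alternates between runs of $A$-edges inside $A'$, possibly empty, and non-empty runs of other edges.
Each run begins and ends in $A'$, so it represents an element of $A'$.
Weight a run of length $r$ by $e^{-sr}$.
The runs of the first kind sum to an operator of norm at most $\sum_j(\lambda e^{-s\theta})^j\leq c$, since our set is also an infinite transitive $A$-set.
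Those of the second kind have total weight at most $1/(2c)$ by \eqref{eq:ell}.
The norm is therefore at most $c\sum_k2^{-k}$.
\end{proof}

\noindent{\bfseries Many copies.}
Let $T$ and $(s_t)$ be given by Lemma~\ref{tree}.
Let $I_T\subset I$ consist of the nodes of $T$ and their incomparable pairs.
For a pair $\pi$ put $s_\pi=1$.

A \emph{type} is an element $\kappa=(i,k)$ of $I_T\times\N$.
By \eqref{eq:range} there are $\theta_\kappa\in[\theta_-,\ell]$ such that
\[
w(\theta_{(i,k)})<s_i\quad\text{for all }k,\qquad\lim_{k\to\infty}w(\theta_{(i,k)})=s_i.
\]
Because the first inequality is strict, we can then choose $r_\kappa\in\N$ with
\begin{equation}\label{eq:r}
4^{r_\kappa}\geq\max\Bigl\{2c,\ \sum_{a\in A'}e^{-s_i\,d_{\theta_\kappa}(1,a)}\Bigr\}.
\end{equation}
Let $x_\kappa$ be given by Lemma~\ref{spacing}, with $i_\kappa=i$.
A \emph{site of type $\kappa$} is a coset $gx_\kappa A'$ with $g\in G$.
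Its stabilizer is $gB'_ig^{-1}$.
The sites of type $\kappa$ partition the orbit $Gx_\kappa$.

We define $X$ by giving the edges of $\mathcal X$ the following lengths.
\begin{itemize}
\item The $A$-edges inside a site of type $\kappa$ have length $\theta_\kappa$.
\item The edges inside $G$ that are labelled $f_1$ or $f_2$ have length $\theta_0$.
\item All other edges have length $\ell$.
\end{itemize}
The space $X$ is bi-Lipschitz equivalent to $\mathcal X$.
It is thus a proper geodesic hyperbolic space, and $G$ acts on it properly by isometries.
The action is non-elementary since $G$ contains $F'$.

\subsection{Growth rates of subgroups}

For $H\leq G$ put
\[
\sigma(H)=\sup\{s_i:i\in I(H)\cap I_T\},
\]
with $\sigma(H)=0$ if this set is empty.

\begin{prop}\label{formula}
Every subgroup $H\leq G$ satisfies
\[
\sigma(H)\leq\omega(H,X)\leq\max\{\alpha,\sigma(H)\}.
\]
If $H\leq p^{-1}(Q)$, the same holds with $\beta$ in place of $\alpha$.
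\end{prop}

\begin{proof}
No edge of $X$ is longer than $\ell$.
So the stabilizer of a site of type $\kappa$ has growth rate at least $w(\theta_\kappa)$.
If $i\in I(H)\cap I_T$, then $\omega_H\geq w(\theta_{(i,k)})$ for every $k$.
This proves the lower bound.

Let $s$ be the claimed upper bound. We show that the Poincar\'e series of $H$ converges at $s$.
Call the sites and the set $G$ the \emph{marked sets}. We give $G$ the type $0$ and put $r_0=0$.
A geodesic from $1$ to $h\in H$ is an alternating concatenation of \emph{stays} and \emph{transits}, which begins and ends with a stay of type $0$.
These are defined as follows.
\begin{itemize}
\item A stay of type $0$ is a maximal run, possibly empty, of edges inside $G$ labelled $f_1^{\pm1}$ or $f_2^{\pm1}$.
\item A stay of type $\kappa\neq0$ is a maximal subpath that begins and ends in one site of type $\kappa$ and meets no other marked set. If it goes from $x$ to $xa$, its length is at least $d_{\theta_\kappa}(1,a)$.
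\item A transit joins two consecutive stays. All its edges have length $\ell$. If the stays have types $\kappa$ and $\kappa'$, it has $j\geq\max\{1,r_\kappa,r_{\kappa'}\}$ edges by Lemma~\ref{spacing}.
\end{itemize}
For such a transit we have
\begin{equation}\label{eq:transit}
e^{-s\ell j}\leq2^{-r_\kappa}\bigl(4e^{-s\ell}\bigr)^j\,2^{-r_{\kappa'}}.
\end{equation}

Let $\Omega$ be the union of the marked sets.
We define two operators on $\ell^2(H\backslash\Omega)$.
The operator $\mathcal T$ is the compression of $\sum_{j\geq1}(4e^{-s\ell}M_\Gamma)^j$, where $M_\Gamma$ is the adjacency operator of $H\backslash\mathcal X$.
By \eqref{eq:ell}, $\|\mathcal T\|\leq1/(2c)$.
The operator $\mathcal P$ is block diagonal. It acts by right multiplication as
\[
\sum_{w\in F'}e^{-s\theta_0|w|}w\ \text{ on }H\backslash G,\qquad4^{-r_\kappa}\mathcal P_{\theta_\kappa,s}\ \text{ on }H\backslash Gx_\kappa.
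\]

We claim that $\|\mathcal P\|\leq c$.
If $s\geq\alpha$, the first block is bounded by the second number in \eqref{eq:c}.
If $H\leq p^{-1}(Q)$, then $F'$ acts freely on $H\backslash G$, and this block is bounded by the third number.
Now let $\kappa=(i,k)$, and split $H\backslash Gx_\kappa$ into $A'$-orbits.
On an infinite orbit the norm is at most $1$, by Lemma~\ref{single} and \eqref{eq:r}.
If there is a finite orbit, then $i\in I(H)$, so $s\geq s_i$.
The norm on this orbit is again at most $1$ by \eqref{eq:r}.
This proves the claim.

An element $h$ is determined by the words of its transits and the group elements of its stays.
By \eqref{eq:transit}, the series $\sum_{h\in H}e^{-s\,d(1,h)}$ is therefore at most the diagonal entry of
\[
\sum_{j\geq0}\mathcal P(\mathcal T\mathcal P)^j
\]
at the vertex $H$. This is at most $2c$.
\end{proof}

\begin{coro}\label{spectrum}
We have $\Spec(G,X)=S$ and $\omega_G=1$.
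\end{coro}

\begin{proof}
Let $H\leq G$.
By Lemma~\ref{chains}, the set $I(H)\cap I_T$ is empty, or is a chain, or contains a pair.
By Lemma~\ref{tree}, $\sigma(H)\in\{0\}\cup S_1$.
Proposition~\ref{formula} then gives $\omega_H\in[0,\alpha]\cup S_1=S$.

Conversely, $F'$ is a convex cocompact free group with growth rate at least $(\ln3)/\theta_0=\beta$.
So $[0,\beta]\subset\Spec(G,X)$ by Theorem~\ref{clwy}(1).
A number $s\in S_1$ is the supremum of the $s_t$ over some chain $\mathcal C\subset T$.
The subgroup $H=\langle B'_t:t\in\mathcal C\rangle$ lies in $p^{-1}(Q)$ and has $I(H)=\mathcal C$.
Hence $\omega_H=s$ by Proposition~\ref{formula}.
Finally, $\omega_G$ is the largest element of the spectrum.
\end{proof}

\subsection{Divergence}

The action just constructed is convergent.
We make it divergent by shortening the edges in the sites of a single type.

Fix a pair $\pi\in I_T$ and a type $\kappa=(\pi,k)$.
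For $\theta\in[\theta_-,\theta_\kappa]$, let $X^\theta$ be obtained from $X$ by giving length $\theta$ to the $A$-edges inside the sites of type $\kappa$.
We call these edges \emph{special}.
The number $\omega(G,X^\theta)$ depends continuously on $\theta$.
It equals $1$ at $\theta_\kappa$, and exceeds $1$ at $\theta_-$ by \eqref{eq:range}.
Let $\theta_*>\theta_-$ be the least parameter at which it equals $1$.

\begin{lemm}\label{divergent}
The action of $G$ on $X^{\theta_*}$ is divergent, and $\Spec(G,X^{\theta_*})=S$.
\end{lemm}

\begin{proof}
We check that Proposition~\ref{formula} still holds.
The lower bound persists because distances have not increased.
If $\pi\notin I(H)$, all the $A'$-orbits in $H\backslash Gx_\kappa$ are infinite.
Since Lemma~\ref{single} is uniform in $\theta$, the proof of the upper bound is unchanged.
If $\pi\in I(H)$, then $\sigma(H)=1=\omega(G,X^{\theta_*})$, and the upper bound is trivial.
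The proof of Corollary~\ref{spectrum} now shows that the spectrum is $S$.

Let $d$ be the metric of $X^{\theta_*}$ and put $o=x_\kappa$.
The endpoints of the special edges lie in $Go$.
Suppose that $Z=\sum_{g\in G}e^{-d(o,go)}$ is finite.
Choose an integer $k_0\geq1$ such that the terms with $d(o,go)\geq k_0\theta_-$ add up to at most $1/4$.
Choose $0<\eta<\theta_*-\theta_-$ with $e^{\eta k_0}\leq2$, and let $d'$ be the metric of $X^{\theta_*-\eta}$.

Cut a $d'$-geodesic from $o$ to $go$ after every $k_0$-th special edge.
This writes $g=g_1\cdots g_jg_{j+1}$, where
\[
d'(o,go)\geq\sum_{i=1}^{j+1}\bigl(d(o,g_io)-\eta k_0\bigr),
\]
and $d(o,g_io)\geq d'(o,g_io)\geq k_0\theta_-$ for $i\leq j$. It follows that
\[
\sum_{g\in G}e^{-d'(o,go)}\leq2Z\sum_{j\geq0}2^{-j}<\infty.
\]
Hence $\omega(G,X^{\theta_*-\eta})=1$, which contradicts the choice of $\theta_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
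Lemma~\ref{divergent} shows that (2) implies (1).
Assume (1). Then $1\in S$, and Theorem~\ref{clwy}(2) provides $\alpha>1/2$ with $[0,\alpha]\subset S$.
The group $G$ is countable, so its subgroups form a compact metrizable subspace of $\{0,1\}^G$.
For each integer $r$, the number of $h\in H$ with $d(o,ho)\leq r$ is a continuous function of $H$.
The map $H\mapsto\omega_H$ is thus an upper limit of continuous functions.
It is therefore Borel, and its image $S$ is analytic.
\end{proof}

\end{document}
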